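\documentclass[12pt, reqno]{amsart}
\usepackage[margin = 2.6cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Monotonicity of the Robin torsion function]{Monotonicity of the Robin torsion function: a sharp curvature condition and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wei and Yao showed that the Robin torsion function of a symmetric, vertically convex planar domain decreases away from the axis if $\beta+\kappa\geq0$ on the boundary. We obtain this conclusion for domains of revolution in every dimension, under an explicit condition that is strictly weaker already in the plane and that cannot be relaxed by any positive constant. For convex bodies of revolution with an equatorial symmetry, we also prove monotonicity along the axis for every $\beta>0$. Without rotational symmetry, monotonicity fails in each dimension $n\geq3$, even for smooth uniformly convex domains that are symmetric in all coordinate hyperplanes.
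\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded connected smooth domain with outer unit normal $\nu$, and let $\beta>0$. This paper concerns the shape of the solution of
\begin{equation}\label{torsion}
\begin{cases}
\Delta u=-1 & \text{in }\Omega,\\
\partial_\nu u+\beta u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
called the $\beta$-Robin torsion function. It describes the temperature of a uniformly heated body that loses heat by Newton's law of cooling. It is smooth and positive on $\overline\Omega$, and by uniqueness it has every symmetry of $\Omega$.

Suppose that $\Omega$ is symmetric about a hyperplane and convex in the perpendicular direction. Under Dirichlet conditions, moving planes show that the torsion function decreases away from the hyperplane \cite{GNN79}. For \eqref{torsion}, Li, Wei and Yao \cite[Theorem 1.2]{LWY25} proved the same for $n=2$, provided that the curvature $\kappa$ of the boundary satisfies
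\begin{equation}\label{old}
\beta+\kappa\geq0\quad\text{on }\partial\Omega.
\end{equation}
Gui, Hu, Li and Zhang \cite[Theorem 8.1]{GHLZ26} found a direct proof and extended the result to planar mixed Dirichlet--Robin problems. Some hypothesis is needed, as shown in \cite{LWY25} by rounding the reentrant corners of a cross. That construction gives no control of the curvature, so it leaves open the first half of the following question, which is raised there.

\smallskip
\noindent\textbf{Question.} Is \eqref{old} optimal? What remains true when $n\geq3$?
\smallskip

We first recall some related work. On a sufficiently smooth uniformly convex domain in $\R^n$, the function $\sqrt u$ is concave once $\beta$ exceeds a threshold depending on the domain \cite{CF21, YZ26}. For such $\beta$, symmetry implies monotonicity. Concavity properties of Robin solutions can be lost for small $\beta$ \cite{ACH20}. Uniqueness of the critical point in convex planar domains is studied in \cite{Sak90, DG24}. For convex domains of revolution, see \cite{CC98} on the Dirichlet problem and \cite{DLT17} on the mean curvature equation with Neumann or Robin conditions. The overdetermined problem that motivated \cite{LWY25} has recently been solved for simply connected planar domains \cite{LY26}.

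Write $x=(x_1,y)\in\R\times\R^{n-1}$, where $n\geq2$. We consider the following class of domains.
\begin{itemize}
\item[(A)] $\Omega=\{(x_1,y):(x_1,|y|)\in\Sigma\}$, where the meridian section $\Sigma\subset\R^2$ is bounded, connected, smooth, symmetric about the horizontal axis and vertically convex.
\end{itemize}
We denote by $\kappa$ the curvature of $\partial\Sigma$, nonnegative if $\Sigma$ is convex, and by $\nu_1$ the first component of $\nu$. For $n=2$ we have $\Omega=\Sigma$, and (A) is exactly the class treated in \cite{LWY25}.

\begin{thm}\label{radial}
Let $n\geq2$ and $\beta>0$, and let $\Omega\subset\{|x_1|<\ell\}$ satisfy {\rm(A)}. Assume that
\begin{equation}\label{new}
\mathcal K_\beta:=\beta+\kappa+\frac{\nu_1^2}{\ell+\frac\beta2(\ell^2-x_1^2)}\geq0\quad\text{on }\partial\Omega.
\end{equation}
Then there is $c_0>0$ such that the solution of \eqref{torsion} satisfies
\begin{equation}\label{mon}
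y\cdot\nabla_yu\leq-c_0|y|^2\quad\text{in }\overline\Omega.
\end{equation}
\end{thm}

The last term of $\mathcal K_\beta$ is nonnegative, so the case $n=2$ contains \cite[Theorem 1.2]{LWY25}. The gain is most visible for small $\beta$. Only convex domains satisfy \eqref{old} for all $\beta>0$. In contrast, \eqref{new} holds for all $\beta>0$ as soon as $\kappa\geq-\nu_1^2/\ell$, and this allows nonconvex domains; see the remark in Section~\ref{SecEx}.

For $n\geq3$, monotonicity along the axis of rotation is a different problem, because the curvature of the parallels enters the boundary computation with the wrong sign. For convex bodies we prove it with no restriction on $\beta$.

\begin{thm}\label{axial}
Let $n\geq3$, and let $\Omega$ be a convex domain that satisfies {\rm(A)} and is symmetric about $\{x_1=0\}$. For every $\beta>0$ there is $c_0>0$ such that
\[
x_1\partial_{x_1}u\leq-c_0x_1^2\quad\text{in }\overline\Omega.
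\]
\end{thm}

For these bodies the two theorems give $x\cdot\nabla u\leq-c_0|x|^2$. Hence the superlevel sets of $u$ are star-shaped, and the only critical point is a nondegenerate maximum at the origin.

Both proofs use a continuity argument in $\beta$ on a fixed domain. In Theorem~\ref{radial}, the improvement comes from a term in the differentiated Robin condition of which only the sign is needed under \eqref{old}. Theorem~\ref{axial} requires in addition a maximum principle for a family of directional derivatives of $\log u$, corrected by the solution of a Riccati equation.

Our remaining results show the limits of these theorems. First, \eqref{new} cannot be relaxed by a constant, whatever the values of $\beta$ and $\ell$.

\begin{thm}\label{sharp}
Let $n\geq2$ and $\beta,\ell,\varepsilon>0$. There is a domain $\Omega$ satisfying {\rm(A)}, whose projection on the $x_1$-axis is $(-\ell,\ell)$, such that $\mathcal K_\beta\geq-\varepsilon$ on $\partial\Omega$ and $y\cdot\nabla_yu>0$ at some point of $\Omega$.
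\end{thm}

These domains satisfy $\kappa\geq-\beta-1/\ell-\varepsilon$. Taking $\ell$ large, we see that the condition $\kappa\geq-C\beta$ implies monotonicity throughout the class (A) if and only if $C\leq1$. So the constant in \eqref{old} is optimal when the size of the domain is ignored.

Second, for $n\geq3$ the rotational symmetry cannot be replaced by reflection symmetries, even if the domain is convex and its curvature is small compared with $\beta$.

\begin{thm}\label{fail}
Let $n\geq3$ and $\beta,\varepsilon>0$. There is a bounded smooth convex domain $\Omega\subset\R^n$, symmetric about every coordinate hyperplane and with all principal curvatures in $(0,\varepsilon)$, such that $x_n\partial_{x_n}u>0$ at some point of $\Omega$.
\end{thm}

We do not know whether convexity in Theorem~\ref{axial} can be weakened to \eqref{old}.

\textbf{Outline of the paper.} Sections~\ref{SecRad} and~\ref{SecAx} contain the proofs of Theorems~\ref{radial} and~\ref{axial}. The domains of Theorems~\ref{sharp} and~\ref{fail} are built in Section~\ref{SecEx}. We use the maximum principle, Hopf's lemma and Schauder theory as in \cite[Chapters 3 and 6]{GT01}.

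\section{The proof of the radial monotonicity}\label{SecRad}

The first steps are common to Theorems~\ref{radial} and~\ref{axial}, so we treat two settings together:
\begin{itemize}
\item[(I)] $\Omega$ satisfies (A), $(r,t)=(x_1,|y|)$ and $(k,m)=(1,n-1)$;
\item[(II)] $\Omega$ is as in Theorem~\ref{axial}, $(r,t)=(|y|,|x_1|)$ and $(k,m)=(n-1,1)$.
\end{itemize}
In both cases we want to show that $u$ decreases in $t$. Let $S$ be the full meridian section, drawn in the $(r,t)$-plane. We regard $u$ as a smooth function on $\overline S$ that is even in $t$, and also even in $r$ in setting (II). It solves
\begin{equation}\label{pde}
u_{rr}+u_{tt}+\frac{k-1}{r}u_r+\frac{m-1}{t}u_t=-1.
\end{equation}
Terms with the factor $k-1$ are absent in setting (I). We use the following notation.
\begin{itemize}
\item $\nu=(a,b)$ is the outer normal of $\partial S$ and $\tau=(b,-a)$ is the tangent, so that $\partial_\tau\nu=\kappa\tau$. We write $f_\tau=\nabla f\cdot\tau$ and $f_\nu=\nabla f\cdot\nu$.
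\item $\mu=b/t$ and $\hat\kappa=(k-1)a/r$. Both extend smoothly to $\partial S$, because $\partial S$ crosses its axes of symmetry orthogonally. Convexity in the $t$-direction gives $\mu\geq0$.
\item $q=-u_t/t=-\int_0^1u_{tt}(r,\sigma t)\,d\sigma$. This function is smooth on $\overline S$ and even in $t$.
\end{itemize}
Theorems~\ref{radial} and~\ref{axial} say that $q>0$ on $\overline S$ in settings (I) and (II), respectively.

Differentiating \eqref{pde} in $t$ gives
\[
q_{rr}+q_{tt}+\frac{k-1}{r}q_r+\frac{m+1}{t}q_t=0.
\]
Thus $q$ is harmonic in the smooth connected domain of $\R^k\times\R^{m+2}$ with meridian section $S$. This shift of dimension is classical; see \cite{Wei53}. It lets us apply the strong maximum principle and Hopf's lemma to $q$ everywhere, including on the axes.

For $k=m=1$, the next identity is a form of the computation in \cite[Proposition 2.2]{LWY25} and \cite[Section 8]{GHLZ26}.

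\begin{lma}\label{identity}
On $\partial S$ we have
\begin{equation}\label{bc}
a^2q_\nu-ab\,q_\tau+\bigl[\beta+\kappa+(m+1)a^2\mu-b^2\hat\kappa\bigr]q
=\mu\bigl[(\beta+\kappa-\hat\kappa)\beta u+a^2\bigr].
\end{equation}
\end{lma}

\begin{proof}
Put $H=-u_t=tq$ and $T=u_{rr}+u_{tt}$. The tangential derivative of the Robin condition is $D^2u[\tau,\nu]=-(\beta+\kappa)u_\tau$. Since $(0,1)=b\nu-a\tau$, we have
\[
H=b\beta u+au_\tau,\qquad aH_\nu-bH_\tau=D^2u[\tau,\nu]-abT.
\]
Multiplying the second equality by $a$ and eliminating $au_\tau$, we get
\begin{equation}\label{bcH}
a^2H_\nu-abH_\tau+(\beta+\kappa)H=b\bigl[(\beta+\kappa)\beta u-a^2T\bigr].
\end{equation}
Here $H_\nu=tq_\nu+bq$ and $H_\tau=tq_\tau-aq$. The Robin condition reads $au_r=-\beta u+btq$, so \eqref{pde} yields
\[
-a^2T=a^2+\hat\kappa(btq-\beta u)-(m-1)a^2q.
\]
Insert these expressions in \eqref{bcH} and divide by $t$. This proves \eqref{bc} off the axes of symmetry, and on them by continuity.
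\end{proof}

We now vary the Robin parameter, as is done in \cite{DG24} for the study of critical points.

\begin{prop}\label{touch}
Suppose that $\min_{\overline S}q\leq0$ for the parameter $\beta_0>0$. Then there are a parameter $\beta\geq\beta_0$ and a point $P\in\partial S$ such that the corresponding solution satisfies $q\geq0$ on $\overline S$ and
\begin{equation}\label{bad}
q=0,\qquad a\neq0,\qquad(\beta+\kappa-\hat\kappa)\beta u+a^2<0\qquad\text{at }P.
\end{equation}
\end{prop}

\begin{proof}
Consider any $\beta$ for which $\min q\leq0$. At a boundary point with $a=0$, the Robin condition gives $q=\beta u/|t|>0$. The highest point of $\overline S$ is such a point, so $q$ is not constant. Its minimum is therefore attained at some $P\in\partial S$ where $a\neq0$, $q_\tau=0$ and, by Hopf's lemma, $q_\nu<0$. By \eqref{bc},
\begin{equation}\label{strict}
\bigl[\beta+\kappa+(m+1)a^2\mu-b^2\hat\kappa\bigr]q
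>\mu\bigl[(\beta+\kappa-\hat\kappa)\beta u+a^2\bigr]\quad\text{at }P.
\end{equation}
If $\beta\geq\max_{\partial S}(|\kappa|+|\hat\kappa|)$, the left side is nonpositive and the right side is nonnegative, which is absurd. Hence $\min q>0$ for all large $\beta$.

By Schauder estimates, $u$ depends continuously on $\beta$ in $C^2(\overline\Omega)$, so $\min q$ is continuous in $\beta$. It therefore vanishes for some $\beta\geq\beta_0$. For this $\beta$, \eqref{strict} and $\mu\geq0$ give \eqref{bad}.
\end{proof}

We also need an upper bound for $u$. Let $\Omega$ be any bounded smooth domain in $\{|x_1|<\ell\}$, and put $U=\ell/\beta+(\ell^2-x_1^2)/2$. Then $\Delta U=-1$, and $\partial_\nu U+\beta U\geq\ell-x_1\nu_1\geq0$ on $\partial\Omega$. The maximum principle gives $u\leq U$, that is,
\begin{equation}\label{slab}
0<\beta u\leq\ell+\tfrac\beta2(\ell^2-x_1^2)\quad\text{in }\overline\Omega.
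\end{equation}

\begin{proof}[Proof of Theorem~\ref{radial}]
Put $\omega=(\ell^2-x_1^2)/2\in[0,\ell^2/2]$. At every boundary point,
\begin{equation}\label{incr}
\frac{\partial\mathcal K_\beta}{\partial\beta}=1-\frac{\nu_1^2\,\omega}{(\ell+\beta\omega)^2}\geq\frac12\qquad\text{for }\beta\geq0.
\end{equation}
Suppose that \eqref{new} holds and \eqref{mon} fails for the parameter $\beta_0$. Take $\beta\geq\beta_0$ and $P$ from Proposition~\ref{touch} in setting (I), where $\hat\kappa=0$ and $a=\nu_1$. By \eqref{incr}, \eqref{slab} and \eqref{bad},
\[
0\leq\mathcal K_{\beta_0}\leq\mathcal K_\beta\leq\beta+\kappa+\frac{\nu_1^2}{\beta u}<0\quad\text{at }P.
\]
This contradiction proves the theorem.
\end{proof}

\section{The proof of the axial monotonicity}\label{SecAx}

In setting (II) we have $\hat\kappa\geq0$, and for small $\beta$ the inequality in \eqref{bad} is compatible with convexity. We exclude it by a global argument. With $v=-\log u$ and $\nu=(\sin\psi,\cos\psi)$, the idea is to extend the boundary quantity $v_\tau+\beta\psi$ into the domain as a maximum of directional derivatives of $v$.

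\begin{proof}[Proof of Theorem~\ref{axial}]
We work in setting (II), so $k\geq2$ and $m=1$. Suppose that the theorem fails, and let $\beta$ and $P=(r_P,t_P)$ be given by Proposition~\ref{touch}. By symmetry we may assume that $P$ belongs to
\[
S^{+}=\overline S\cap\{r\geq0,\ t\geq0\}.
\]
Let $R=\max_{\overline S}r$. On the arc $\partial S\cap S^+$, write $\nu=(\sin\psi,\cos\psi)$ with $\psi\in[0,\pi/2]$. By convexity, both $r$ and $\psi$ are nondecreasing along this arc in the direction $\tau$. Since $a(P)\neq0$, we have $\psi_P>0$ and $r_P>0$.

The function $v=-\log u$ satisfies
\begin{gather}
v_{rr}+v_{tt}+\frac{k-1}{r}v_r=|\nabla v|^2+e^v\quad\text{in }S,\label{veq}\\
v_\nu=\beta,\qquad D^2v[\tau,\nu]=-\kappa v_\tau\quad\text{on }\partial S.\label{vbc}
\end{gather}
In $S^+$ we have $v_t\geq0$ because $q\geq0$, and $v_r\geq0$ by Theorem~\ref{radial}. As $v_t(P)=0$,
\[
c:=v_r(P)=\frac{\beta}{\sin\psi_P}.
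\]
Divide the last inequality of \eqref{bad} by $a^2u$ and use $\kappa\geq0$. This gives
\begin{equation}\label{badv}
\frac{(k-1)c}{r_P}-c^2>e^{v(P)}.
\end{equation}
We reach a contradiction in four parts.

\textbf{Part 1.} A radial barrier.
For $r\in[0,R]$ put $g(r)=e^{v(r,0)}$ and $p(r)=v_r(r,0)$. Then $p\geq0$, $p(0)=0$, $g'=pg\geq0$, and $e^{v}\geq g(r)$ in $S^+$. Define
\[
\mathcal R[f]=f'+\frac{k-1}{r}f-f^2.
\]
Since $v_t=0$ and $v_{tt}\geq0$ on $\{t=0\}$, equation \eqref{veq} gives $\mathcal R[p]\leq g$.

The function $\mathcal R[c]-g$ is strictly decreasing on $(0,R]$, and it is positive at $r_P$ by \eqref{badv}. Let $r_1$ be its zero if it has one, and let $r_1=R$ otherwise. Set $B=c$ on $[0,r_1]$. If $r_1<R$, continue $B$ to the right as the maximal solution of
\[
\mathcal R[B]=g,\qquad B(r_1)=c.
\]
This solution has derivative zero at $r_1$. So $B$ is of class $C^1$ on an interval $I\subset[0,R]$, and it is smooth up to $r_1$ from either side. We claim that
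\begin{equation}\label{B}
B>p\quad\text{and}\quad B'\geq0\quad\text{on }I.
\end{equation}
Indeed, $\mathcal R[B]\geq g\geq\mathcal R[p]$, so that
\[
(B-p)'+\Bigl(\frac{k-1}{r}-B-p\Bigr)(B-p)\geq0.
\]
As $B-p>0$ near $r=0$, the first inequality follows. For $r>r_1$ we then have
\[
B''+\Bigl(\frac{k-1}{r}-2B\Bigr)B'=\frac{k-1}{r^2}B+pg>0,
\]
and $B'(r_1)=0$ gives the second. In particular, either $I=[0,R]$ or $B\to+\infty$ at the right end of $I$. Moreover, the derivative $\mathcal R[B]'$ equals $-(k-1)c/r^2$ to the left of $r_1$ and $pg$ to the right. Hence
\begin{equation}\label{RB}
\mathcal R[B]'<gB\quad\text{on }I\setminus\{0\}.
\end{equation}
Here and below, second derivatives of $B$ at $r_1$ are taken from the left.

If $r_P=R$, then $\psi_P=\pi/2$ and $r_1=R$, so $B(R)=c=\beta=p(R)$, contrary to \eqref{B}. Thus $r_P<R$. By convexity and the definition of $r_1$,
\begin{equation}\label{Ppos}
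0<\psi_P<\pi/2,\qquad c>\beta,\qquad r_P<r_1.
\end{equation}

\textbf{Part 2.} The auxiliary function.
For $\phi\in[0,\psi_P]$, define on $S^+\cap\{r\in I\}$
\[
Z_\phi=\bigl(v_r-B(r)+c\bigr)\cos\phi-v_t\sin\phi+\beta\phi.
\]
Since $\cos\phi\geq\cos\psi_P>0$, we have $Z_\phi\to-\infty$ uniformly as $B\to+\infty$. So $Z_\phi(Q)$ has a maximum $M$ over all pairs $(Q,\phi)$, and
\[
M\geq M_0:=Z_{\psi_P}(P)=c\cos\psi_P+\beta\psi_P.
\]
The function $c\cos\phi+\beta\phi$ has derivative $\beta-c\sin\phi\geq0$ on $[0,\psi_P]$, so it is at most $M_0$ there. Every maximizing pair $(Q,\phi)$ therefore satisfies
\begin{equation}\label{atmax}
(v_r-B)\cos\phi-v_t\sin\phi\geq M-M_0\geq0\quad\text{at }Q.
\end{equation}
In particular $v_r\geq B$ at $Q$. Since $v_r=0$ on $\{r=0\}$ and $v_r=p<B$ on $\{t=0\}$, both coordinates of $Q$ are positive.

\textbf{Part 3.} There is no interior maximum.
Let $\mathcal L=\partial_{rr}+\partial_{tt}+\frac{k-1}{r}\partial_r-2\nabla v\cdot\nabla$. Differentiating \eqref{veq} gives
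\[
\mathcal Lv_r=\Bigl(e^v+\frac{k-1}{r^2}\Bigr)v_r,\qquad\mathcal Lv_t=e^vv_t.
\]
Consequently,
\[
\mathcal LZ_\phi=e^v(v_r\cos\phi-v_t\sin\phi)
+\Bigl(\frac{k-1}{r^2}v_r-B''-\frac{k-1}{r}B'+2v_rB'\Bigr)\cos\phi.
\]
Let $(Q,\phi)$ be a maximizing pair. By \eqref{atmax}, at $Q$ we have $v_r\geq B$ and $v_r\cos\phi-v_t\sin\phi\geq B\cos\phi$. Using also $B'\geq0$, $e^v\geq g$ and \eqref{RB}, we obtain
\begin{equation}\label{LZ}
\mathcal LZ_\phi\geq\bigl(gB-\mathcal R[B]'\bigr)\cos\phi>0\quad\text{at }Q.
\end{equation}
If $Q$ were in $S$, we would have $\nabla Z_\phi=0$, $\partial_{rr}Z_\phi\leq0$ and $\partial_{tt}Z_\phi\leq0$ at $Q$. This remains true on the line $r=r_1$, with $\partial_{rr}$ taken from the left. It contradicts \eqref{LZ}. So $Q\in\partial S$ for every maximizing pair.

\textbf{Part 4.} There is no boundary maximum.
We claim that some maximizing pair $(Q,\phi)$ satisfies
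\begin{equation}\label{pair}
r_Q\leq r_P,\qquad v_\tau(Q)>0,\qquad\phi=\psi_Q.
\end{equation}
If $M=M_0$, take $(P,\psi_P)$, for which $v_\tau=c\cos\psi_P>0$.

If $M>M_0$, take any maximizing pair. Then $v_r(Q)>c$ by \eqref{atmax} and \eqref{B}. The boundary condition gives $\beta\geq v_r(Q)\sin\psi_Q$, so $\psi_Q<\psi_P$. By convexity $r_Q\leq r_P$, and hence $B(r_Q)=c$. Also,
\[
v_\tau(Q)\cos\psi_Q=v_r(Q)-\beta\sin\psi_Q>0.
\]
Now consider $h(\theta)=Z_\theta(Q)$ for $\theta\in[0,\psi_P]$. We have $h'(\psi_Q)=\beta-v_\nu(Q)=0$. The function
\[
-h''(\theta)=v_r(Q)\cos\theta-v_t(Q)\sin\theta
\]
is nonincreasing. It is positive at $\phi$ by \eqref{atmax}, and it equals $v_\tau(Q)>0$ at $\psi_Q$. So $h$ is strictly concave between $\phi$ and $\psi_Q$. If these angles differed, we would get $h(\psi_Q)>h(\phi)=M$. This proves \eqref{pair}.

Fix such a pair. By \eqref{Ppos}, $B\equiv c$ near $r_Q$. Hence $Z_\phi$ is smooth near $Q$, and $\mathcal LZ_\phi>0$ near $Q$ by \eqref{LZ}. By Part 3, $Z_\phi<M$ at the nearby points of $S$. Hopf's lemma gives $\partial_\nu Z_\phi(Q)>0$. On the other hand, $(\cos\phi,-\sin\phi)=\tau(Q)$, so \eqref{vbc} and \eqref{pair} give
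\[
\partial_\nu Z_\phi(Q)=D^2v[\tau,\nu](Q)=-\kappa(Q)\,v_\tau(Q)\leq0.
\]
This contradiction proves the theorem.
\end{proof}

\section{Counterexamples}\label{SecEx}

Both constructions pass to a limit in which the domain is unbounded. The following standard weighted energy estimate controls that limit.

\begin{lma}\label{energy}
Let $\mathcal O\subset\{|x_1|<\ell\}$ be a locally Lipschitz domain, possibly unbounded. Let $g\geq0$ be a bounded function on $\partial\mathcal O$ with bounded support. Suppose that $z$ is bounded, belongs to $H^1$ on bounded parts of $\mathcal O$, and is a weak solution of
\[
\Delta z=0\ \text{ in }\mathcal O,\qquad\partial_\nu z+\beta z=g\ \text{ on }\partial\mathcal O.
\]
Then $z\in L^2(\mathcal O)$ and $z\geq0$. In particular, $z=0$ if $g=0$.
\end{lma}

\begin{proof}
Let $\varphi\in H^1(\mathcal O)$ have bounded support. Integrating $\partial_{x_1}(x_1\varphi^2)$ and using Young's inequality, we get
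\[
\int_{\mathcal O}\varphi^2\leq2\ell\int_{\partial\mathcal O}\varphi^2+4\ell^2\int_{\mathcal O}|\nabla\varphi|^2.
\]
Hence $\mathcal E(\varphi):=\int_{\mathcal O}|\nabla\varphi|^2+\beta\int_{\partial\mathcal O}\varphi^2\geq\lambda\int_{\mathcal O}\varphi^2$ for some $\lambda=\lambda(\beta,\ell)>0$. For a Lipschitz cutoff $\eta$, the test function $\eta^2z$ gives
\[
\mathcal E(\eta z)=\int_{\mathcal O}|\nabla\eta|^2z^2+\int_{\partial\mathcal O}g\eta^2z.
\]
Take $\eta=(e^{-\delta|x|}-e^{-\delta N})_+$ with $0<\delta<\sqrt\lambda$, and let $N\to\infty$. We find
\[
(\lambda-\delta^2)\int_{\mathcal O}e^{-2\delta|x|}z^2\leq\int_{\partial\mathcal O}g|z|.
\]
Letting $\delta\to0$ shows that $z\in L^2$. With the test function $\eta^2\min\{z,0\}$, the term containing $g$ is nonpositive, and the same computation gives $\min\{z,0\}=0$. If $g=0$, apply this to $\pm z$.
\end{proof}

The domain in Theorem~\ref{sharp} is a wide slab with a small spike on each face. The spikes act as cooling fins and lower the temperature near the axis.

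\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $K=\beta+1/\ell+\varepsilon/2$. For a small $\delta>0$, let
\[
\ell_0=\ell-\tfrac12K\delta^2,\qquad X(t)=\ell_0+\tfrac12K(\delta-|t|)_+^2,\qquad\mathcal O=\{|x_1|<X(|y|)\}.
\]

\textbf{Part 1.} No bounded weak solution $u$ of \eqref{torsion} in $\mathcal O$ satisfies $y\cdot\nabla_yu\leq0$ everywhere.
Let $U_0=\ell_0/\beta+(\ell_0^2-x_1^2)/2$. On $\partial\mathcal O$ put $h=|x_1|-\ell_0\in[0,K\delta^2/2]$. Away from the two tips we have $(X')^2=2Kh$, and so
\begin{align*}
g:=\partial_\nu U_0+\beta U_0
&=\ell_0-\beta\ell_0h-\tfrac\beta2h^2-\frac{\ell_0+h}{\sqrt{1+2Kh}}\\
&=(K\ell_0-\beta\ell_0-1)h+O(h^2),
\end{align*}
uniformly for small $\delta$. The coefficient of $h$ tends to $\varepsilon\ell/2$ as $\delta\to0$. For small $\delta$, therefore, $g>0$ where $0<|y|<\delta$, while $g=0$ where $|y|\geq\delta$.

By Lemma~\ref{energy}, $z=U_0-u$ is nonnegative and square integrable. If $y\cdot\nabla_yu\leq0$, then in the slab $\{|x_1|<\ell_0\}$ the function $z$ is nondecreasing along every ray leaving the axis orthogonally. Hence $z=0$ in this slab. Being harmonic, $z$ vanishes in all of $\mathcal O$, which contradicts $g\not\equiv0$.

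\textbf{Part 2.} Smooth bounded approximations.
Let $\zeta_j$ be a nonnegative even mollifier, nonincreasing in $|t|$ and supported in $(-\delta/j,\delta/j)$. Put
\[
X_j=X*\zeta_j+\ell-(X*\zeta_j)(0).
\]
This function is smooth, even, nonincreasing in $|t|$ and constant for $|t|\geq2\delta$. Since $X''\leq K$ in the sense of distributions,
\[
\ell_0\leq X_j\leq X_j(0)=\ell,\qquad|X_j'|\leq K\delta,\qquad X_j''\leq K.
\]
Moreover, $X_j\to X$ uniformly, and $X_j'(t)\to X'(t)$ for $t\neq0$.

For $j>2\delta$, close the planar set $\{|x_1|<X_j(t),\ |t|\leq j\}$ with two convex caps so as to obtain a smooth domain $\Sigma_j$ symmetric about both axes. The domain $\Omega_j$ with meridian section $\Sigma_j$ satisfies (A) and projects onto $(-\ell,\ell)$. Where $|t|\geq2\delta$, we have $\kappa\geq0$. Where $|t|\leq2\delta$,
\begin{equation}\label{spike}
\kappa\geq-K,\qquad\nu_1^2\geq\frac1{1+K^2\delta^2},\qquad\ell^2-x_1^2\leq K\ell\delta^2.
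\end{equation}
We can thus fix $\delta$ so small that Part 1 applies and, for all $j$,
\[
\mathcal K_\beta\geq\beta-K+\frac1\ell-\frac\varepsilon2=-\varepsilon\quad\text{on }\partial\Omega_j.
\]

\textbf{Part 3.} Passage to the limit.
The torsion functions $u_j$ of $\Omega_j$ are uniformly bounded by \eqref{slab}. Testing with $\eta^2u_j$, where $\eta$ is a cutoff, bounds them in $H^1$ on bounded sets. The maps
\[
(x_1,y)\longmapsto\Bigl(\frac{X_j(|y|)}{X(|y|)}\,x_1,\ y\Bigr)
\]
send $\mathcal O\cap\{|y|<j\}$ onto $\Omega_j\cap\{|y|<j\}$. They are uniformly bi-Lipschitz and tend to the identity. Their differentials tend to the identity matrix, and their boundary Jacobians tend to $1$, boundedly and almost everywhere. We may therefore pull the weak formulation back to $\mathcal O$ and pass to the limit along a subsequence. The limit is a bounded weak solution $u$ of \eqref{torsion} in $\mathcal O$, and interior estimates give $u_j\to u$ in $C^1_{\rm loc}(\mathcal O)$. By Part 1, $y\cdot\nabla_yu>0$ at some point. The same then holds for some $u_j$, and we take $\Omega=\Omega_j$.
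\end{proof}

\begin{rmk}
Build $\Omega_j$ in the same way with $0<K<1/\ell$ and $\delta$ small. These domains are not convex, and \eqref{spike} gives $\kappa\geq-\nu_1^2/\ell$. By \eqref{incr} they satisfy \eqref{new} for every $\beta>0$, although \eqref{old} fails for small $\beta$.
\end{rmk}

We turn to Theorem~\ref{fail}. In a long, slowly narrowing tube, $u$ is close to the torsion function of the cross-section. Monotonicity along the tube would thus force the Robin torsion function in dimension $n-1$ to be pointwise monotone under inclusion of the sections. Robin eigenvalues are known to lack domain monotonicity; see \cite{GS05}. We need a pointwise statement for small perturbations of an ellipsoid.

\begin{prop}\label{sections}
Let $d\geq2$ and $\beta>0$. For $\xi\in\R^d$ put $\rho(\xi)=|\xi|^2+\xi_1^2$, and let $D=\{\rho<1\}$. There is a smooth function $W>0$ on $\R^d$, even in each variable, with the following property. If $w_s$ is the $\beta$-Robin torsion function of $D_s=\{\rho+sW<1\}\subset D$, then for every sufficiently small $s>0$ we have $w_s>w_0$ at some point of $D_s$.
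\end{prop}

\begin{proof}
Write $w=w_0$, and let $\nabla_T$ and $\operatorname{div}_T$ be the tangential gradient and divergence on $\partial D$.

\textbf{Part 1.} A test function.
If $w$ were constant on $\partial D$, it would differ from $-\rho/(2d+2)$ by a constant. The Robin condition would then make $|\nabla\rho|$ constant on $\partial D$, which is false. As $\partial D$ is connected, there is $p\in\partial D$ with $\nabla_Tw(p)\neq0$. Let $\mathcal P$ be the orbit of $p$ under changes of sign of the coordinates, and set
\[
h(\xi)=A-\sum_{p'\in\mathcal P}|\xi-p'|^{1/2}.
\]
Since $d\geq2$, we have $\Delta h\leq0$ in $D$.

For any smooth $W>0$, we have $\overline{D_s}\subset D$ for $s>0$, and $D_s\to D$ smoothly as $s\to0$. So for small $s$ the domain $D_s$ satisfies the interior ball condition with a radius $\varrho$ that depends only on $D$. Let $\xi\in\partial D_s$ and $p'\in\mathcal P$. As $p'\notin D_s$, we have $|p'-\xi+\varrho\nu|\geq\varrho$, that is, $\nu\cdot(\xi-p')\leq|\xi-p'|^2/(2\varrho)$. Hence
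\[
\partial_\nu|\xi-p'|^{1/2}\leq\frac{|\xi-p'|^{1/2}}{4\varrho}.
\]
We can therefore fix $A$, independently of $W$, so that for small $s>0$
\begin{equation}\label{hsuper}
-\Delta h\geq0\ \text{ in }D_s,\qquad\partial_\nu h+\beta h\geq0\ \text{ on }\partial D_s.
\end{equation}

\textbf{Part 2.} The choice of $W$.
On $\partial D$ put $\gamma=D^2w[\nu,\nu]+\beta\partial_\nu w$. For $V\in C^\infty(\partial D)$ define
\[
J(V)=\int_{\partial D}h\,(\gamma V-\nabla_Tw\cdot\nabla_TV).
\]
If $V$ vanishes near $\mathcal P$, then $J(V)=\int_{\partial D}fV$, where $f=\operatorname{div}_T(h\nabla_Tw)+\gamma h$. The function $f$ is even in each variable, and near $p$
\[
f(\xi)=-\frac{(\xi-p)\cdot\nabla_Tw(\xi)}{2|\xi-p|^{3/2}}+O(1).
\]
This tends to $+\infty$ when $\xi\to p$ with $\xi-p$ pointing asymptotically along $-\nabla_Tw(p)$. Thus $\{f>0\}$ is a nonempty symmetric open subset of $\partial D\setminus\mathcal P$. Choose a smooth symmetric $V\geq0$, not identically zero and supported in this set. Then $J(V)>0$. After adding a small positive constant to $V$, we have both $V>0$ and $J(V)>0$. Let $W$ be a smooth positive extension of $V|\nabla\rho|$ to $\R^d$ that is even in each variable.

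\textbf{Part 3.} Green's identity.
The surface $\partial D_s$ is a normal graph over $\partial D$. Its point over $\xi$ is $\xi-sV\nu+O(s^2)$, and its normal there is $\nu+s\nabla_TV+O(s^2)$. Since $w$ satisfies the Robin condition on $\partial D$, Taylor's formula gives
\[
\partial_\nu w+\beta w=-s\,(\gamma V-\nabla_Tw\cdot\nabla_TV)+O(s^2)\quad\text{on }\partial D_s.
\]
The function $z=w_s-w$ is harmonic in $D_s$, and $h$ is smooth on $\overline{D_s}$ and continuous on $\overline D$. Hence
\[
\int_{D_s}z(-\Delta h)+\int_{\partial D_s}z(\partial_\nu h+\beta h)
=\int_{\partial D_s}h(\partial_\nu z+\beta z)=sJ(V)+o(s).
\]
The right side is positive for small $s$. By \eqref{hsuper}, $z$ must be positive somewhere in $D_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}]
If $u$ is the $\lambda\beta$-Robin torsion function of $\Omega$, then $\lambda^2u(x/\lambda)$ is the $\beta$-Robin torsion function of $\lambda\Omega$. It is therefore enough to find, for every $\beta$, an example whose principal curvatures lie in $(0,C_0]$, with $C_0$ independent of $\beta$.

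Write $x=(\xi,x_n)$, and take $\rho$ and $W$ from Proposition~\ref{sections} with $d=n-1$. Fix a smooth convex function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,0]$ and $\chi(1)=1$. For $L\geq1$ put
\[
F_0=\rho(\xi)+\chi(|x_n|-2L),\qquad F=F_0+s\frac{x_n^2}{L^2}W(\xi),\qquad\Omega_L=\{F<1\}.
\]
Then $\Omega_L$ is symmetric about all coordinate hyperplanes and lies in $\mathcal C_L=\overline D\times[-3L,3L]$.

On $\overline D\times[-3,3]$, the Hessian of $(\xi,\zeta)\mapsto\rho(\xi)+s\zeta^2W(\xi)$ in the direction $(\alpha,\omega)$ is at least
\[
(2-Cs)|\alpha|^2-Cs|\alpha||\omega|+2s\,\omega^2\min_{\overline D}W,
\]
where $C$ depends on $W$. This form is positive definite for small $s>0$. For such $s$ and every $L$, we get $D^2F>0$ on $\mathcal C_L$. As $F(0)=0$, the domain $\Omega_L$ is smooth and convex, with positive principal curvatures.

The norm of $F-F_0$ in $C^2(\mathcal C_L)$ is $O(s)$, uniformly in $L$. For small $s$ we thus have $1/2\leq F_0\leq1$ on $\partial\Omega_L$. One of the two terms of $F_0$ is then at least $1/4$, which gives $|\nabla F_0|\geq1/4$. Decreasing $s$ if necessary, we obtain $|\nabla F|\geq1/8$ and $\|D^2F\|\leq5+\max_{[0,1]}\chi''$ on $\partial\Omega_L$. So the principal curvatures are at most $C_0=8(5+\max_{[0,1]}\chi'')$.

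Fix such an $s$, small enough for Proposition~\ref{sections}, and a point $\xi_0\in D_s$ with $w_s(\xi_0)>w_0(\xi_0)$. The torsion functions $u_L$ of $\Omega_L$ are uniformly bounded by \eqref{slab}. As $L\to\infty$, the domains $\Omega_L$ and $\Omega_L-Le_n$ converge smoothly on bounded sets to $D\times\R$ and $D_s\times\R$. By Schauder estimates, $u_L$ and $u_L(\cdot+Le_n)$ converge along a subsequence to bounded solutions of \eqref{torsion} in these cylinders. By Lemma~\ref{energy} with $g=0$, the limits are $w_0(\xi)$ and $w_s(\xi)$. Hence
\[
u_L(\xi_0,L)>u_L(\xi_0,0)
\]
for some large $L$. The segment between these two points lies in $\Omega_L$, and $\partial_{x_n}u_L>0$ at one of its interior points.
\end{proof}

\end{document}
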